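\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Two obstacles to a structure theory for matroids omitting a uniform minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intertwine of two matroids is a minor-minimal matroid containing both. Many pairs are known to have infinitely many intertwines, but the known constructions do not apply to uniform matroids. We show that $U_{2,m}$ and $U_{n-2,n}$ have infinitely many intertwines for all $m,n\geq 12$. In fact every binary matroid is a minor of such an intertwine that contains no longer line or coline. Hence excluding a uniform minor does not bound the branch-width of intertwines. The gluing operation behind the proof also refutes the conjecture, due to Geelen, Gerards, and Whittle and formulated by Geelen and Nelson, that a highly vertically connected matroid omitting a uniform minor is close to a frame matroid, to the dual of one, or to a matroid over a small field.
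\end{abstract}

\section{Introduction}
An \emph{intertwine} of matroids $N_1$ and $N_2$ is a matroid that has an $N_1$-minor and an $N_2$-minor, while none of its proper minors has both. Intertwines are the excluded minors that appear when two classes are united. Brylawski, Robertson, and Welsh asked whether every pair has only finitely many. Vertigan, in unpublished work, showed that the answer is no (see \cite{Bon10,Gee08}). The most general result that we know of is this:

\begin{theorem}[Bonin~\cite{Bon10}]\label{thm:bonin}
Suppose that neither of $N_1$ and $N_2$ can be obtained from the other, up to isomorphism, by free extensions, free coextensions, and minors. Then $N_1$ and $N_2$ have infinitely many intertwines.
\end{theorem}

Every uniform matroid arises from the empty matroid by free extensions and coextensions, so the hypothesis fails as soon as $N_1$ or $N_2$ is uniform. Moreover, Bonin's intertwines contain large uniform minors. Geelen~\cite{Gee08}, who discusses intertwines in his collection of problems on excluding a uniform matroid, constructed infinite families without such minors. His intertwines are spikes, so they have bounded branch-width. This leaves two questions, which we put in our own words. We know of no earlier answer to either.

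\begin{question}\label{que:intertwine}
Let $N_1$ and $N_2$ be matroids.
\begin{enumerate}
\item If $N_1$ is uniform, or if both are, is the number of intertwines finite?
\item Given a uniform matroid $U$, is there a bound on the branch-width of those intertwines that have no $U$-minor?
\end{enumerate}
\end{question}

Our main theorem answers both parts in the negative.

\begin{theorem}\label{thm:intertwine}
Let $m,n\geq 12$, and let $N$ be a binary matroid. There is an intertwine of $U_{2,m}$ and $U_{n-2,n}$ that has an $N$-minor, but has no $U_{2,m+1}$-minor and no $U_{n-1,n+1}$-minor.
\end{theorem}

Indeed, binary matroids have unbounded branch-width, and branch-width does not increase under taking minors.

Our second result concerns the highly connected members of a class omitting a uniform matroid. The following conjecture, whose terms are defined in Section~\ref{sec:prelim}, originates with Geelen, Gerards, and Whittle~\cite{GGW15}. We use the formulation of Geelen and Nelson.

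\begin{conjecture}[{\cite[Conjecture 1.7]{GN17}}]\label{con:structure}
For each $s\geq 4$ there is an integer $k$ with the following property. Every vertically $k$-connected matroid with no $U_{s,2s}$-minor is at distance at most $k$ from a matroid $N$ such that
\begin{enumerate}
\item $N$ or $N^*$ is a frame matroid, or
\item $N$ is representable over a field over which $U_{s,2s}$ is not.
\end{enumerate}
\end{conjecture}

Geelen and Nelson proved results of this kind for matroids with a spanning clique or projective geometry. Grace and Van Zwam~\cite{GZ18} refuted the corresponding statement for a fixed finite field. Their examples are ternary, so they satisfy the second outcome above. We show that this outcome does not save the conjecture.

\begin{theorem}\label{thm:structure}
For each $k\geq 3$ there is a vertically $k$-connected matroid $M$ with no $U_{4,8}$-minor such that every matroid at distance at most $k$ from $M$ has both a $U_{2,k}$-minor and a $U_{k-2,k}$-minor. Consequently Conjecture~\ref{con:structure} fails for every $s\geq 4$.
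\end{theorem}

The method comes from Mayhew, Whittle, and Van Zwam~\cite{MWZ11}. They took a self-dual matroid with two sites of attachment, glued a clique to one site, dualized, and glued a clique to the other. We follow the same steps with lines in the place of cliques. For Theorem~\ref{thm:intertwine} the new ingredient is a central matroid that is as large as we please, and of which no element can be spared. For Theorem~\ref{thm:structure} we glue at many distant sites of a graph of large girth, an arrangement taken from Grace and Van Zwam.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:glue} develops the gluing operation. Theorems~\ref{thm:intertwine} and~\ref{thm:structure} are proved in Sections~\ref{sec:intertwine} and~\ref{sec:structure}. Section~\ref{sec:conjectures} records what remains open. Undefined terminology is that of Oxley~\cite{Oxl11}.

\section{Preliminaries}\label{sec:prelim}
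\subsection{Connectivity and distance}
For a matroid $M$ on $E$, write $\lambda_M(A) := \rk_M(A)+\rk_M(E-A)-\rk(M)$. If $N$ is a minor of $M$, then $\lambda_N(A\cap E(N))\leq\lambda_M(A)$.

\begin{definition}
A matroid $M$ is \emph{vertically $k$-connected} if, whenever $\lambda_M(A)<k-1$, one of $A$ and $E-A$ is spanning.
\end{definition}

By the inequality above, a matroid with a vertically $k$-connected spanning restriction is itself vertically $k$-connected.

If $e$ is an element of $M^+$, then $M^+/e$ is an \emph{elementary projection} of $M^+\del e$, and $M^+\del e$ is an \emph{elementary lift} of $M^+/e$. The \emph{distance} between two matroids on the same ground set is the least number of elementary lifts and projections that turns one into the other. We write $tN$ for the direct sum of $t$ copies of $N$.

\begin{lemma}\label{lem:distance}
If $M$ has a $(2^kN)$-minor, then every matroid at distance at most $k$ from $M$ has an $N$-minor.
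\end{lemma}

\begin{proof}
By induction and duality it is enough to show that if $M^+\del e$ has a $(2tN)$-minor, then $M^+/e$ has a $(tN)$-minor. Passing to a minor, we may assume that $M^+\del e$ is the direct sum of two copies of $tN$, with ground sets $E_1$ and $E_2$. If $e$ is a loop we are done. Otherwise $E_1$ and $E_2$ cannot both span $e$, since they are skew. If $e\notin\cl(E_i)$, then $(M^+/e)|E_i = M^+|E_i\cong tN$.
\end{proof}

\subsection{Frame matroids}
A \emph{frame matroid} is a matroid $M\del B$, where $B$ is a basis of $M$ and every element of $M$ is spanned by at most two elements of $B$. The class of frame matroids is minor-closed. The next fact is standard, and has a quick proof.

\begin{lemma}\label{lem:notframe}
Neither $U_{4,8}$ nor $U_{5,7}$ is a frame matroid.
\end{lemma}

\begin{proof}
Let $N = M\del B$ be a frame matroid of positive rank. For $b\in B$ put $S_b := E(N)-\cl_M(B-b)$. Each element lies in at most two of these sets. At least $\rk(N)$ of them are nonempty, and each nonempty one contains a cocircuit of $N$. So $N$ has a cocircuit of size at most $2|E(N)|/\rk(N)$. This fails for $U_{4,8}$ and for $U_{5,7}$.
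\end{proof}

The \emph{bicircular matroid} $B(G)$ of a graph $G$ is a frame matroid on $E(G)$. The rank of a set of edges is the number of vertices it meets, minus the number of its acyclic components. The circuits are the minimal connected subgraphs containing two cycles. Deleting an edge of $G$, or contracting a non-loop edge, has the same effect on $B(G)$.

\subsection{Relaxation}
If $H$ is a circuit-hyperplane of $M$, then adding $H$ to the set of bases gives a matroid, obtained by \emph{relaxing} $H$. The rank of every set other than $H$ is unchanged. The set $E-H$ is a circuit-hyperplane of $M^*$, and relaxing it gives the dual of the relaxed matroid. If $M$ has rank at least two and has two disjoint circuit-hyperplanes, then each remains a circuit-hyperplane when the other is relaxed, so both can be relaxed.

\section{Attaching lines and colines}\label{sec:glue}
Following Geelen et al.~\cite{GOVW02}, we call two elements \emph{clones} if interchanging them is an automorphism. A \emph{clonal pair} is a set consisting of two clones. The clonal pairs of $M$ and of $M^*$ are the same.

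\begin{definition}
Let $P$ be a clonal pair of $M$, and let $L$ be a finite set with $L\cap E(M) = P$. Then $M+L$ is obtained from $M$ by adding the elements of $L-P$ freely to the flat $\cl_M(P)$, and
\[ M\times L := (M^*+L)^*. \]
\end{definition}

Note that $M$ is a minor of both $M+L$ and $M\times L$. When $P$ is independent and coindependent, $M\times L$ is the segment-cosegment exchange of $M+L$ along $L$, as defined by Oxley, Semple, and Vertigan~\cite{OSV00}. That is, it arises from a generalized parallel connection along $L$, after which $L$ is deleted. We will not rely on this description, because the rank function is easy to write down.

\begin{lemma}\label{lem:rank}
Let $Z\subseteq E(M)\cup L$. Obtain $\bar Z$ from $Z$ by replacing $Z\cap L$ with a subset of $P$ of size $\min\{2,|Z\cap L|\}$. Obtain $\hat Z$ by replacing it with a subset of $P$ of size $2-\min\{2,|L-Z|\}$. Then
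\[ \rk_{M+L}(Z) = \rk_M(\bar Z), \qquad \rk_{M\times L}(Z) = \rk_M(\hat Z)+|Z|-|\hat Z|. \]
\end{lemma}

\begin{proof}
Let $E := E(M)$, $Z_0 := Z-L$, and $\rho := \rk_M(Z_0\cup P)-\rk_M(Z_0)$. The set $Z_0$ spans both elements of $P$ or neither. Hence $\rk_M(Z_0\cup P') = \rk_M(Z_0)+\min\{\rho,|P'|\}$ for all $P'\subseteq P$, and
\begin{align*}
\rk_{M+L}(Z) &= \min\{\rk_M(Z\cap E)+|Z-E|,\ \rk_M(Z_0\cup P)\}\\
&= \rk_M(Z_0)+\min\{\rho,|Z\cap L|\} = \rk_M(\bar Z).
\end{align*}
Applying this to $M^*$ and the complement of $Z$ gives
\[ \rk_{M\times L}(Z) = |Z|+\rk_{M^*}(E-\hat Z)-\rk(M^*) = |Z|+\rk_M(\hat Z)-|\hat Z|. \qedhere \]
\end{proof}

In particular, every permutation of $L$ is an automorphism of $M+L$ and of $M\times L$, and clonal pairs disjoint from $P$ stay clonal. Attaching a line creates few new minors:

\begin{lemma}\label{lem:minors}
Let $P$ and $L$ be as above.
\begin{enumerate}
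\item A simple minor of $M+L$ with at most two elements in $L$ is isomorphic to a minor of $M$. This applies to every simple minor without triangles.
\item For $j\geq 5$, the matroid $M\times L$ has a $U_{2,j}$-minor if and only if $M$ has.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the minor in (1) as $N = (M+L)/C\del D$ with $C$ independent. Since $N$ is simple, $C\cup(E(N)\cap L)$ is independent in $M+L$, so it has at most two elements in $L$. After permuting $L$ these lie in $P$. Then $L-P\subseteq D$, so $N$ is a minor of $M$. The last sentence of (1) holds because any three elements of $L$ are dependent. For (2), apply (1) to $M^*+L$ and $U_{j-2,j}$.
\end{proof}

Now let $P$ and $Q$ be disjoint clonal pairs of a matroid $J$. Let $L$ and $L'$ be disjoint sets with $L\cap E(J) = P$ and $L'\cap E(J) = Q$. We glue, dualize, glue again, and dualize back:
\[ J[L,L'] := \big((J+L)^*+L'\big)^* = (J+L)\times L'. \]

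\begin{lemma}\label{lem:twosites}
We have $J[L,L'] = (J\times L')+L$ and $J[L,L']^* = J^*[L',L]$. The rank of a set $Z$ in $J[L,L']$ is $\rk_J(\tilde Z)+c(Z)$, where $\tilde Z\subseteq E(J)$ agrees with $Z$ outside $L\cup L'$, and neither $\tilde Z$ nor the integer $c(Z)$ depends on the rank function of $J$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rank} twice. The two replacements affect disjoint sets, and the term $|Z|-|\hat Z|$ depends only on $Z\cap L'$. So both orders give the same formula, and it has the stated form. Finally,
\[ J[L,L']^* = (J+L)^*+L' = (J^*\times L)+L' = J^*[L',L]. \qedhere \]
\end{proof}

\section{Large intertwines}\label{sec:intertwine}
The central matroid $J$ will be obtained by relaxing two complementary circuit-hyperplanes. This device is a familiar source of excluded minors; see Geelen~\cite{Gee08}, Oxley and Taylor~\cite{OT14}, and Chen and Geelen~\cite{CG18}. Our task is to arrange that one relaxation lengthens the longest line but not the longest coline, while the other does the opposite.

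A \emph{cycle} of a binary matroid is a disjoint union of circuits, and a \emph{cocycle} is a cycle of the dual.

\begin{definition}
A \emph{carrier} is a binary matroid $K$, together with a partition $(X,Y)$ of $E(K)$ and disjoint two-element subsets $P,Q,R$ of $Y$, such that
\begin{enumerate}
\item $X$ and $Y$ are circuit-hyperplanes of $K$;
\item some cycle of $K$, and some cocycle of $K$, meets $X$ in exactly two elements and meets each of $P$, $Q$, $R$ in exactly one.
\end{enumerate}
\end{definition}

The definition is symmetric in $P$ and $Q$. It is also self-dual: $K^*$ is a carrier with the same five sets. We write $r := \rk(K) = |X| = |Y|\geq 6$.

\begin{lemma}\label{lem:carrier}
For each binary matroid $N$ there are a carrier $K$ and an element $x_0\in X$ such that $K\del(P\cup Q\cup x_0)$ has an $N$-minor.
\end{lemma}

\begin{proof}
Let $N = M[I\ A]$ over $\GF(2)$. By adding a coloop if necessary, we may assume that $|E(N)|$ is even. Let $D_0$ be the block-diagonal matrix with blocks
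\[
\begin{bmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\\1&1&1&0\end{bmatrix},\qquad
\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
\begin{bmatrix}I&A\\0&I\end{bmatrix}.
\]
Then $D_0$ is nonsingular and of even order. Append a row $x_*$ and a column $y_*$ so that all row and column sums become zero, and call the result $D$. It has odd order, and the kernels of $D$ and $D^T$ are spanned by the all-ones vector $\mathbf 1$. Let $K := M[I\ D^+]$, where
\[ D^+ := \begin{bmatrix} D&\mathbf 1\\ \mathbf 1^T&0\end{bmatrix}. \]
Label the last row by $y_0$ and the last column by $x_0$. Let $X$ consist of $x_0$ and the row labels of $D$. Let $Y$ consist of $y_0$ and the column labels of $D$.

Column $x_0$ shows that $X$ is a circuit, and row $y_0$ shows that $Y$ is a cocircuit. A nonzero dependency among the elements of $Y$ has coefficient vector $\mathbf 1$ on $Y-y_0$. Its coefficient on $y_0$ is then $1$, because $D$ has odd order. So $Y$ is a circuit. Transposing, we find that $X$ is a cocircuit. Hence $X$ and $Y$ are circuit-hyperplanes.

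Let $x_1$ label the first row of $D$, and $y_1,\dots,y_6$ its first six columns. Row $x_1$ gives the cocycle $\{x_1,x_0,y_2,y_3,y_4,y_*\}$. The sum of columns $y_2,y_3,y_4$ gives the cycle $\{x_1,x_*,y_2,y_3,y_4,y_0\}$. So we may take $P := \{y_1,y_2\}$, $Q := \{y_3,y_5\}$, and $R := \{y_4,y_6\}$. The submatrix $A$ of $D^+$ avoids the columns in $P\cup Q\cup x_0$, and this gives the $N$-minor.
\end{proof}

Fix a carrier $K$, with $P = \{p_1,p_2\}$ and $Q = \{q_1,q_2\}$. We first turn $P$ and $Q$ into clonal pairs. Let $\F$ be obtained from $\GF(2)$ by adjoining indeterminates $\beta_1,\beta_2,\alpha_1,\alpha_2,\dots$. A vector of $\F^r$ is \emph{binary} if its entries lie in $\GF(2)$. Represent $K$ by binary vectors $v_e\in\F^r$, and define
\[ w_{p_i} := v_{p_1}+\alpha_iv_{p_2}, \qquad w_{q_i} := v_{q_1}+\beta_iv_{q_2}, \qquad w_e := v_e \text{ otherwise.} \]
Let $K^\circ$ be the matroid on $E(K)$ represented by the vectors $w_e$.

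\begin{lemma}\label{lem:generic}
The matroid $K^\circ$ has these properties:
\begin{enumerate}
\item $P$ and $Q$ are clonal pairs;
\item $(K^\circ)^* = (K^*)^\circ$;
\item $X$ and $Y$ are circuit-hyperplanes.
\end{enumerate}
\end{lemma}

\begin{proof}
Permutations of the indeterminates are automorphisms of $\F$, which gives (1).

For (2), represent $K^*$ by binary vectors $v^*_e$, so that $\sum_e v_e(v^*_e)^T = 0$. Put
\[ w^*_{p_1} := \frac{\alpha_2v^*_{p_1}+v^*_{p_2}}{\alpha_1+\alpha_2}, \qquad w^*_{p_2} := \frac{\alpha_1v^*_{p_1}+v^*_{p_2}}{\alpha_1+\alpha_2}. \]
Define $w^*_{q_1}$ and $w^*_{q_2}$ likewise, and let $w^*_e := v^*_e$ otherwise. Expanding shows that $\sum_e w_e(w^*_e)^T = \sum_e v_e(v^*_e)^T = 0$. Neither span has changed, so the vectors $w^*_e$ represent $(K^\circ)^*$. Up to scaling they are the vectors that define $(K^*)^\circ$, with indeterminates $1/\alpha_2$, $1/\alpha_1$, $1/\beta_2$, $1/\beta_1$.

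For (3), consider the linear functional that is $0$ on $v_x$ for $x\in X$, and $1$ on $v_y$ for $y\in Y$. It is nonzero on $w_y$ for every $y\in Y$. So $X$ is a circuit-hyperplane of $K^\circ$. For the same reason it is one of $(K^*)^\circ$. By (2), $Y$ is then a circuit-hyperplane of $K^\circ$.
\end{proof}

Let $J$ be obtained from $K^\circ$ by relaxing both $X$ and $Y$, and let $J_Y$ be obtained by relaxing $Y$ only. The pairs $P$ and $Q$ are clonal in both. By Lemma~\ref{lem:generic}, the matroid $J^*$ arises from the carrier $K^*$ in the same way that $J$ arises from $K$.

Let $L = \{p_1,\dots,p_s\}$, where $s\geq 2$. By Lemma~\ref{lem:rank}, the matroid $K^\circ+L$ is represented by the vectors $w_e$, where the formula for $w_{p_i}$ is used for all $i\leq s$. The same lemma shows that the bases of $J+L$ are those of $K^\circ+L$, together with $X$ and the sets
\begin{equation}\label{eq:newbases}
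(Y-P)\cup\{p_i,p_j\} \qquad (1\leq i<j\leq s).
\end{equation}
The bases of $J_Y+L$ are the same, except that $X$ is not one of them. Everything now rests on a count of points.

\begin{lemma}\label{lem:lines}
For every $s\geq 2$:
\begin{enumerate}
\item $J+L$ has a $U_{2,s+6}$-minor;
\item $J+L$ has no $U_{2,j}$-minor with $j>\max\{s+6,11\}$;
\item $J_Y+L$ has no $U_{2,j}$-minor with $j>\max\{s+5,11\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the cocycle from the definition of a carrier. Let it meet $X$ in $\{x,x'\}$, and let $f$ be its indicator function. This cocycle and the cocircuit $Y$ both avoid $X-\{x,x'\}$, so they provide coordinates on the quotient of $\F^r$ by the span of that set. In these coordinates $v_x$ and $v_{x'}$ become $(1,0)$, and $v_y$ becomes $(f(y),1)$ for $y\in Y$. The elements of $R$ therefore occupy the points $(0,1)$ and $(1,1)$. Since $f$ takes both values on $P$ and on $Q$, the elements of $L\cup Q$ occupy $s+2$ further distinct points. Hence, for every two elements $e,e'$ of $\{x,x'\}\cup R\cup Q\cup L$, the set $(X-\{x,x'\})\cup\{e,e'\}$ is a basis of $K^\circ+L$ or equals $X$. This proves (1).

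For the upper bounds we start with $K^\circ+L$. Let $C$ be an independent set of this matroid with $|C| = r-2$. Let $W\subseteq\F^r$ be its span, let $W_0$ be the span of the binary vectors in $W$, and put $V := \F^r/W_0$. The binary vectors of $\F^r$ determine $2^{\dim V}-1$ points of $V$, which we call its \emph{binary points}. None of them lies in $W/W_0$.

Call $L$ and $Q$ the \emph{sites}. A site is \emph{active} if it contains an element $e\in C$ with $w_e\notin W_0$. Let $a$ be the number of active sites. The span of a site has a basis of two binary vectors. If the site is active, then the image of this span in $V$ meets $W/W_0$ nontrivially. As $W/W_0$ contains no binary point, the image has dimension two and is not contained in $W/W_0$. There are two consequences. First, an active site has exactly one element in $C$, so
\[ \dim V\leq 2+a. \]
Second, the three binary points in the image of an active site merge into a single point of $\F^r/W$, and this point spans every element of the site.

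Now we count the points of $(K^\circ+L)/C$. If $a = 0$, then there are three binary points, and the sites contribute at most $s+2$ more. If $a = 1$, then the binary points and the active site yield at most $7-2 = 5$ points, and the other site yields at most $s$. Suppose that $a = 2$. If the sites span the same line of $V$, then $\dim V = 3$ and there are at most five points. If they span distinct lines, then the two mergers remove at least four points, which leaves at most $15-4 = 11$. To summarize,
\begin{equation}\label{eq:count}
(K^\circ+L)/C \text{ has at most $s+5$ points if $a\leq 1$, and at most $11$ if $a = 2$.}
\end{equation}

Next consider a $U_{2,j}$-minor of $J+L$ or of $J_Y+L$, with ground set $S$. There is a set $C$ of size $r-2$, disjoint from $S$, such that $C\cup\{e,e'\}$ is a basis for all distinct $e,e'\in S$. If all these sets are bases of $K^\circ+L$, then $j\leq\max\{s+5,11\}$ by \eqref{eq:count}.

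Suppose that some $C\cup\{e,e'\}$ has the form \eqref{eq:newbases}. This set is a circuit of $K^\circ+L$, so $C$ is independent there. Two elements of $S\cap X$ extend $C$ to a basis that is neither $X$ nor of the form \eqref{eq:newbases}. Hence the elements of $S\cap X$ give distinct binary points of $V$. These lie outside the hyperplane spanned by $Y$, so $|S\cap X|\leq 2^{1+a}$. If $C\cap L = \emptyset$, then $C = Y-P$. In that case $a = 0$ and $S-X\subseteq L$, so $j\leq s+2$. Otherwise, contracting $C$ makes each element of $L-(C\cup\{e,e'\})$ a loop or parallel to $e$ or $e'$. In that case $S-X = \{e,e'\}$, so $j\leq 10$. This completes the proof of (3).

In $J+L$ there is one more possibility, namely $C\cup\{e,e'\} = X$. Then $C$ is independent in $K^\circ+L$, no site is active, and any two elements of $S-e$ extend $C$ to a basis of $K^\circ+L$. By \eqref{eq:count} we get $j-1\leq s+5$, and (2) follows.
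\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intertwine}]
Take the carrier $K$ given by Lemma~\ref{lem:carrier}. Choose $L\supseteq P$ and $L'\supseteq Q$ with $|L| = m-6$ and $|L'| = n-6$, and define
\[ M := J[L,L'], \qquad M_Y := J_Y[L,L']. \]
The set $P\cup Q\cup x_0$ meets both $X$ and $Y$, so deleting it from $J$ or from $K$ gives the same matroid. Hence $M$ has an $N$-minor.

By Lemmas~\ref{lem:minors}(2) and~\ref{lem:lines}, and since $m\geq 12$, the matroid $M$ has a $U_{2,m}$-minor and no $U_{2,m+1}$-minor, while $M_Y$ has no $U_{2,m}$-minor. Let $Y_0 := Y-(P\cup Q)$. We claim that none of the following has a $U_{2,m}$-minor:
\begin{equation}\label{eq:noline}
M\del x\ \ (x\in X), \qquad M/y\ \ (y\in Y_0), \qquad M\del e \text{ and } M/e\ \ (e\in L).
\end{equation}

The rank functions of $J$ and $J_Y$ differ only on $X$. By Lemma~\ref{lem:twosites}, those of $M$ and $M_Y$ can differ only on sets that contain $X$ and avoid $Y_0$. So $M\del x = M_Y\del x$ and $M/y = M_Y/y$, which deals with the first two kinds.

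Let $e\in L$. By symmetry we may assume that $e\notin P$. Then $M\del e = J[L-e,L']$, and this has no $U_{2,m}$-minor by Lemmas~\ref{lem:minors}(2) and~\ref{lem:lines}(2). A $U_{2,m}$-minor of $M/e$ would have at most one element in $L$. Since $M = (J\times L')+L$, the two parts of Lemma~\ref{lem:minors} would then give a $U_{2,m}$-minor of $J$. This contradicts Lemma~\ref{lem:lines}(2) with $s = 2$, and the claim is proved.

By Lemma~\ref{lem:twosites} we have $M^* = J^*[L',L]$. So $M^*$ is the result of the same construction, applied to the carrier $K^*$ with the roles of $P$ and $Q$, and of $m$ and $n$, interchanged. Therefore $M$ has a $U_{n-2,n}$-minor and no $U_{n-1,n+1}$-minor, and none of the following has a $U_{n-2,n}$-minor:
\begin{equation}\label{eq:nocoline}
M/x\ \ (x\in X), \qquad M\del y\ \ (y\in Y_0), \qquad M/e \text{ and } M\del e\ \ (e\in L').
\end{equation}
Every single-element deletion and contraction of $M$ occurs in \eqref{eq:noline} or \eqref{eq:nocoline}. Hence $M$ is an intertwine.
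\end{proof}

\section{The need for more than vertical connectivity}\label{sec:structure}
Two parallel edges of a graph $G$ form a clonal pair of $B(G)$, and hence of $B(G)^*$. By Lemma~\ref{lem:minors} we can attach long lines to any number of such pairs without creating a $U_{4,8}$-minor. We must first check that parallel edges are compatible with high connectivity.

\begin{lemma}\label{lem:connected}
Let $G_0$ be a simple $k$-connected graph of girth at least $k$. Obtain $G$ by doubling some edges of $G_0$ that are pairwise at distance at least $k$. Then $B(G)^*$ is vertically $k$-connected.
\end{lemma}

\begin{proof}
Suppose that neither $A$ nor $E(G)-A$ spans $B(G)^*$. Then $B(G)$ has circuits $C_1\subseteq A$ and $C_2\subseteq E(G)-A$. Each $C_i$ contains a cycle of length at least three, or else two doubled edges and a path between them. Either way it has at least $k$ vertices.

By Menger's Theorem there are $k$ disjoint paths from $V(C_1)$ to $V(C_2)$, possibly trivial, each having exactly one vertex in $V(C_1)$ and exactly one in $V(C_2)$. These paths use no edge of $C_1\cup C_2$. Contract them, and delete all other edges outside $C_1\cup C_2$ and all isolated vertices. In the resulting graph $H$, the subgraphs $C_1$ and $C_2$ share at least $k$ vertices. Each of $C_1$, $C_2$, and $H$ is connected and contains a cycle, so its rank in $B(H)$ is its number of vertices. Therefore
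\[ \lambda_{B(G)^*}(A) = \lambda_{B(G)}(A)\geq\lambda_{B(H)}(C_1)\geq k. \qedhere \]
\end{proof}

We use three classical facts, all of which can be found in Diestel~\cite{Die17}. By a theorem of Erd\H{o}s, there are graphs whose girth and average degree are both as large as we please. By two theorems of Mader, every graph of sufficiently large average degree has an $h$-connected subgraph, and has a $K_h$-minor, for any given $h$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $t := 2^k$. By the facts just quoted, there is a simple $k$-connected graph $G_0$ that has girth at least $t(k+1)$ and has a $K_{t(k+1)}$-minor. Distances along a shortest cycle are distances in $G_0$, so such a cycle contains $t$ edges that are pairwise at distance at least $k$. Double these edges to obtain a graph $G$ with parallel pairs $P_1,\dots,P_t$. Define
\[ M := B(G)^*+L_1+\dots+L_t, \]
where $L_i\supseteq P_i$ and $|L_i| = k$.

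The restriction $B(G)^*$ spans $M$, so $M$ is vertically $k$-connected by Lemma~\ref{lem:connected}. Suppose that $M$ has a $U_{4,8}$-minor. By Lemma~\ref{lem:minors}(1), applied $t$ times, so has $B(G)^*$. As $U_{4,8}$ is self-dual, this contradicts Lemma~\ref{lem:notframe}.

Deleting $P_1\cup\dots\cup P_t$ from $G$ leaves a graph of minimum degree at least two, whose edges therefore span $B(G)$. So $P_1\cup\dots\cup P_t$ is independent in $M$, and $M|(L_1\cup\dots\cup L_t)\cong tU_{2,k}$. Next, $K_{k+1}$ has a minor that consists of $k$ parallel edges, and the bicircular matroid of that minor is $U_{2,k}$. Hence $B(G)$ has a $(tU_{2,k})$-minor, and $M$ has a $(tU_{k-2,k})$-minor. By Lemma~\ref{lem:distance}, every matroid $N$ at distance at most $k$ from $M$ has both a $U_{2,k}$-minor and a $U_{k-2,k}$-minor.

Finally, suppose that Conjecture~\ref{con:structure} holds for some $s\geq 4$. Its conclusion survives an increase of $k$, so we may assume that $k\geq 2s$. The matroid $M$ has no $U_{s,2s}$-minor. For $N$ as above, both $N$ and $N^*$ have a $U_{5,7}$-minor, so neither is a frame matroid. A field over which $N$ is representable has at least $k-1\geq 2s-1$ elements. Over such a field, $2s$ points of a normal rational curve represent $U_{s,2s}$. So neither outcome holds.
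\end{proof}

\section{Conjectures}\label{sec:conjectures}
The matroids in Section~\ref{sec:structure} contain long lines. These give $3$-separations, which vertical connectivity does not detect. The examples of Grace and Van Zwam~\cite{GZ18} exploit the same gap, and for finite fields those authors proposed to close it by strengthening the connectivity hypothesis. The same remedy is available here, and our construction says nothing against it.

\begin{conjecture}
Conjecture~\ref{con:structure} holds for matroids that are $k$-connected in the sense of Tutte and have at least $2k$ elements.
\end{conjecture}

We have not tried to optimize the constant $12$ in Theorem~\ref{thm:intertwine}. It comes from the case $a = 2$ of \eqref{eq:count}. A more serious restriction is that the theorem treats only rank two and corank two. The proof depends on a coincidence in that count: keeping both elements of $Q$ yields at most $3+2$ points outside $L$, and contracting one of them yields at most $7-2$, which is no more. For larger sites this coincidence is lost. We nevertheless expect the conclusion to persist.

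\begin{conjecture}
Let $a,b\geq 2$. For all sufficiently large $m$ and $n$, the matroids $U_{a,m}$ and $U_{n-b,n}$ have infinitely many intertwines.
\end{conjecture}

\end{document}
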